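\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[all]{xy}
\usepackage{amssymb,enumitem}
\usepackage[british]{babel}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\coker}{coker}
\newcommand*{\KK}{\textup{KK}}
\newcommand*{\K}{\textup{K}}
\newcommand*{\XK}{\textup{XK}}
\newcommand*{\OK}{\mathbb{O}\textup{K}}
\newcommand*{\KKcat}{\mathfrak{KK}}
\newcommand*{\Ab}{\mathcal{A}}
\newcommand*{\Boot}{\mathcal{B}}
\newcommand*{\C}{\mathbb{C}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\into}{\rightarrowtail}
\newcommand*{\onto}{\twoheadrightarrow}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
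\newtheorem{definition}[equation]{Definition}

\title[A fibrewise proof of a universal coefficient theorem]{A fibrewise proof of the universal coefficient theorem for $C^*$-algebras with vanishing boundary maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Bentmann's universal coefficient theorem for $C^*$-algebras with vanishing boundary maps over a finite $T_0$-space~$X$. Free presentations of the $\K$-theory of the fibres are lifted directly to an exact triangle, without cosheaves or relative homological algebra. The classification of real-rank-zero Kirchberg $X$-algebras with intermediate cancellation follows. The same method extends the range result for the stable algebras in this classification from unique path spaces to all finite $T_0$-spaces.
\end{abstract}

\maketitle

\section{Introduction}

Kirchberg's classification theorem \cite{Kirchberg,Gabe} turns the isomorphism problem for separable nuclear stable $\mathcal O_\infty$-absorbing $C^*$-algebras with primitive ideal space~$X$ into a problem about the ideal-related Kasparov category $\KKcat(X)$. On the bootstrap class, analogues of the Rosenberg--Schochet universal coefficient theorem~\cite{RS} solve the latter problem for finite totally ordered spaces~\cite{MN:Filtrated} and for accordion spaces~\cite{BK}. Unique path spaces are treated in~\cite{BM} with an additional obstruction class, and an $\textup{E}$-theoretic version in terms of cosheaves of module spectra appears in~\cite{Bunke}. Bentmann~\cite[Theorem~5.2]{Bentmann} restricted the algebra instead of the space. For any finite $T_0$-space~$X$ and any~$A$ in the bootstrap class with vanishing boundary maps, he computed $\KK_*(X;A,B)$ by a short exact sequence. His invariant~$\XK$ records the $\K$-theory of the ideals belonging to minimal open neighbourhoods of points.

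This note gives a simpler proof of that theorem, in the same generality. The original proof shows that the $\K$-groups of the distinguished ideals of~$A$ form a flabby cosheaf, and passes to modules through an equivalence of categories. It filters the resulting module, identifies the subquotients by a pushout argument, and bounds the projective dimension by the Horseshoe Lemma. Finally, it uses the universality of~$\XK$ to apply the abstract universal coefficient theorem of~\cite{MN:Homology}. None of these steps is needed here.

Instead, we look at the fibres~$A(\{x\})$. Because the boundary maps vanish, generators of their $\K$-groups lift to a morphism $P\to A$, where~$P$ is a direct sum of copies of~$\C$ and its suspension, placed at points of~$X$. Complete it to an exact triangle $Q\to P\to A\to\Sigma Q$. The $\K$-groups of the fibres of~$Q$ embed into those of~$P$, so they are free. The key observation (Lemma~\ref{lem:injective}) is that this fibrewise injectivity already forces~$Q$ to have vanishing boundary maps. We may therefore repeat the construction for~$Q$, now with bases, and this time it produces an equivalence. The long exact sequence of the triangle is then the universal coefficient sequence. The whole argument occupies \S\ref{sec:vanishing}, Proposition~\ref{pro:resolution} and Theorem~\ref{thm:uct}.

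Several ideas are borrowed. Geometric resolutions go back to Atiyah~\cite{Atiyah} and Schochet~\cite{Schochet}, and the passage from such a resolution to a short exact sequence is the standard one, as in~\cite{MN:Homology}. The closest model for our construction is the Nakayama-type argument of Meyer and Nest for filtrated $\K$-theory \cite[\S3]{MN:Filtrated}, which recognises a free module from a semisimple quotient. Here the fibres take the place of that quotient, and the argument runs in $\KKcat(X)$ itself. The fibres also occur in Bentmann's proof, where they describe the subquotients of his filtration.

For completeness, we then deduce the lifting, splitting and classification results of~\cite{Bentmann} along the usual lines. We close by determining the range of the invariant in the stable case for every finite $T_0$-space; in \cite[\S6]{Bentmann} this is done for unique path spaces. We do not revisit the results of~\cite{Bentmann} on graph algebras.

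\section{Preliminaries}
\label{sec:prelim}

We fix a finite $T_0$-space~$X$ and write~$U_x$ for the smallest open set containing~$x$. Every non-empty open set~$U$ contains a point~$x$ such that $U\setminus\{x\}$ is open: choose $x\in U$ with~$U_x$ maximal. In particular, $U_x\setminus\{x\}$ is open.

All $C^*$-algebras are separable. A \emph{$C^*$-algebra over~$X$} is a $C^*$-algebra~$A$ with a continuous map $\Prim(A)\to X$. It has an ideal $A(U)$ for each open set~$U$ and a subquotient $A(U\setminus V)=A(U)/A(V)$ for open sets $V\subseteq U$. The subquotients $A(\{x\})$ are its \emph{fibres}. The algebra~$\C$, with its one primitive ideal mapped to~$x$, is denoted by~$i_x\C$. The proof of the universal coefficient theorem uses only the following basic facts about $\KK(X)$-theory.

\begin{enumerate}[label=\textup{(K\arabic*)}]
\item\label{K1} The category $\KKcat(X)$, with morphism groups $\KK_0(X;A,B)$, is triangulated, and countable $C_0$-direct sums are coproducts in it \cite[\S3]{MN:Bootstrap}. Using Bott periodicity, we write exact triangles as $Q\to P\to A\to\Sigma Q$, where $\Sigma$ is the suspension.
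\item\label{K2} For locally closed~$Y\subseteq X$, the functor $A\mapsto\K_*(A(Y))$ on $\KKcat(X)$ takes exact triangles to long exact sequences. For open sets $V\subseteq U$, the six-term exact sequence of $A(V)\into A(U)\onto A(U\setminus V)$ is natural on $\KKcat(X)$ \cite[\S\S1--2]{MN:Filtrated}. We write~$f_Y$ for the map that a morphism~$f$ induces on these groups, and~$f_x$ for~$f_{\{x\}}$.
\item\label{K3} The map $\KK_*(X;i_x\C,B)\to\K_*(B(U_x))$, $f\mapsto f_{U_x}([1])$, is bijective \cite[Proposition~3.13]{MN:Bootstrap}.
\end{enumerate}
The \emph{bootstrap class} $\Boot(X)$ is the smallest triangulated subcategory of $\KKcat(X)$ that is closed under isomorphisms and countable direct sums and contains all~$i_x\C$.

Graded means $\Z/2$-graded, and $[1]$ is the shift of the grading. Homomorphisms of graded groups preserve degrees, but $\Hom$ and $\Ext^1$ denote the graded groups that include both parities. Let~$\Ab$ be the category of covariant functors from the set $\{U_x\mid x\in X\}$, ordered by inclusion, to countable graded Abelian groups. This is the category of countable graded modules over the integral incidence algebra of~$X$. Bentmann's invariant is
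\[
\XK\colon\KKcat(X)\to\Ab,\qquad \XK(A)(U_x)=\K_*(A(U_x)).
\]

A \emph{free family} $F=(F_x)_{x\in X}$ consists of countable graded free Abelian groups. Choose a homogeneous basis of each~$F_x$. Let~$P^F\in\Boot(X)$ be the direct sum with one summand~$i_x\C$ for each even basis element of~$F_x$ and one summand $\Sigma i_x\C$ for each odd one, where $x$ runs through~$X$. Then
\begin{equation}
\label{eq:free-K}
\K_*(P^F(Y))=\bigoplus_{x\in Y}F_x,
\end{equation}
and ideal inclusions and quotient maps induce the obvious inclusions and projections. The summand~$F_x$ is present at~$U_y$ exactly when $U_x\subseteq U_y$. Hence restriction to the summands $F_x\subseteq\K_*(P^F(U_x))$ identifies $\Hom_\Ab(\XK(P^F),N)$ with $\prod_x\Hom(F_x,N(U_x))$ for every~$N$ in~$\Ab$. So $\XK(P^F)$ is projective, and by \ref{K1} and~\ref{K3} the functor~$\XK$ gives an isomorphism
\begin{equation}
\label{eq:free-KK}
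\KK_*(X;P^F,B)\cong\Hom_\Ab\bigl(\XK(P^F),\XK(B)\bigr)\cong\prod_{x\in X}\Hom\bigl(F_x,\K_*(B(U_x))\bigr).
\end{equation}

\section{Vanishing boundary maps}
\label{sec:vanishing}

The three lemmas of this section allow us to test and to construct morphisms fibre by fibre.

\begin{definition}[{\cite[Definition~3.2]{Bentmann}}]
A $C^*$-algebra~$A$ over~$X$ has \emph{vanishing boundary maps} if, for all open sets $V\subseteq U$, both boundary maps of the extension $A(V)\into A(U)\onto A(U\setminus V)$ are zero in $\K$-theory.
\end{definition}

By exactness, it is equivalent to ask that all maps $\K_*(A(V))\to\K_*(A(U))$ be injective, or that all maps $\K_*(A(U))\to\K_*(A(U\setminus V))$ be surjective. By~\eqref{eq:free-K}, every~$P^F$ has vanishing boundary maps.

\begin{lemma}
\label{lem:injective}
Let $f\colon Q\to P$ be a morphism in $\KKcat(X)$ such that~$f_x$ is injective for all $x\in X$. Suppose that~$P$ has vanishing boundary maps. Then~$f_U$ is injective for every open set~$U$, and~$Q$ has vanishing boundary maps.
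\end{lemma}

\begin{proof}
For open sets $V\subseteq U$ there is a commutative diagram with exact rows
\[
\xymatrix{
&\K_*(Q(V))\ar[r]\ar[d]^{f_V}&\K_*(Q(U))\ar[r]\ar[d]^{f_U}&\K_*(Q(U\setminus V))\ar[d]^{f_{U\setminus V}}\\
0\ar[r]&\K_*(P(V))\ar[r]&\K_*(P(U))\ar[r]&\K_*(P(U\setminus V)).
}
\]
We prove that~$f_U$ is injective by induction on the size of~$U$, the case $U=\emptyset$ being trivial. Choose~$x\in U$ with $V=U\setminus\{x\}$ open, and let $f_U(a)=0$. Since~$f_x$ is injective, $a$~comes from some $b\in\K_*(Q(V))$. The composite $\K_*(Q(V))\to\K_*(P(V))\to\K_*(P(U))$ kills~$b$ and is injective by the induction hypothesis. So $b=0$ and $a=0$.

It follows that this composite is injective for all open sets $V\subseteq U$. It factors through $\K_*(Q(V))\to\K_*(Q(U))$, which is therefore injective as well.
\end{proof}

The next criterion is known from~\cite{MN:Bootstrap}; Lemma~\ref{lem:injective} yields it at once.

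\begin{lemma}
\label{lem:invertible}
A morphism~$f$ in $\Boot(X)$ is invertible if all~$f_x$ are bijective, or if $\XK(f)$ is invertible.
\end{lemma}

\begin{proof}
The cone~$C$ of~$f$ lies in $\Boot(X)$ and satisfies $\XK(C)=0$. Under the second hypothesis this follows from~\ref{K2}. Under the first, \ref{K2} gives $\K_*(C(\{x\}))=0$ for all~$x$, and we apply Lemma~\ref{lem:injective} to $C\to0$. The objects~$D$ with $\KK_*(X;D,C)=0$ form a triangulated subcategory closed under countable direct sums. It contains all~$i_x\C$ by~\ref{K3}, so it contains~$C$. Hence $C\cong0$.
\end{proof}

\begin{lemma}
\label{lem:lift}
Suppose that~$A$ has vanishing boundary maps. Given a free family~$F$ and homomorphisms $\pi_x\colon F_x\to\K_*(A(\{x\}))$, there is a morphism $p\colon P^F\to A$ with $p_x=\pi_x$ for all $x\in X$.
\end{lemma}

\begin{proof}
The map $\K_*(A(U_x))\to\K_*(A(\{x\}))$ is surjective and~$F_x$ is free, so~$\pi_x$ lifts to $\sigma_x\colon F_x\to\K_*(A(U_x))$. By~\eqref{eq:free-KK}, there is a morphism~$p$ such that~$p_{U_x}$ restricts to~$\sigma_x$ on~$F_x$ for every~$x$. Naturality of the quotient maps gives $p_x=\pi_x$.
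\end{proof}

\section{The universal coefficient theorem}
\label{sec:uct}

We first build the resolution and read off the theorem. Afterwards we treat the lifting of isomorphisms and the splitting of the sequence.

\begin{proposition}
\label{pro:resolution}
Let $A\in\Boot(X)$ have vanishing boundary maps. There are free families~$F$ and~$G$ and an exact triangle
\[
P^G\xrightarrow{d}P^F\xrightarrow{p}A\to\Sigma P^G
\]
such that $\K_*(P^G(U))\into\K_*(P^F(U))\onto\K_*(A(U))$ is a short exact sequence for every open set~$U$.
\end{proposition}

\begin{proof}
For each~$x$, choose a presentation $G_x\into F_x\onto\K_*(A(\{x\}))$ with~$F_x$ countable, graded and free. The graded subgroup~$G_x$ is free, too. Lemma~\ref{lem:lift} provides $p\colon P^F\to A$ inducing the chosen surjections on the fibres. Embed it in an exact triangle
\[
Q\xrightarrow{j}P^F\xrightarrow{p}A\to\Sigma Q;
\]
then $Q\in\Boot(X)$. As~$p_x$ is surjective in both degrees, $j_x$~maps $\K_*(Q(\{x\}))$ isomorphically onto~$G_x$. By Lemma~\ref{lem:injective}, all~$j_U$ are injective and~$Q$ has vanishing boundary maps.

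So Lemma~\ref{lem:lift} applies to~$Q$ and gives $q\colon P^G\to Q$ with all~$q_x$ bijective. By Lemma~\ref{lem:invertible}, $q$~is invertible, and we obtain the required triangle with $d=jq$. Since~$d_U$ is injective in both degrees, the long exact sequence at~$U$ breaks up into short ones.
\end{proof}

\begin{theorem}[{Bentmann \cite[Theorem~5.2]{Bentmann}}]
\label{thm:uct}
For every $A\in\Boot(X)$ with vanishing boundary maps and every separable $C^*$-algebra~$B$ over~$X$, the functor~$\XK$ gives rise to a short exact sequence of $\Z/2$-graded Abelian groups
\begin{equation}
\label{eq:uct}
\Ext^1_\Ab\bigl(\XK(A)[1],\XK(B)\bigr)\into\KK_*(X;A,B)\onto\Hom_\Ab\bigl(\XK(A),\XK(B)\bigr),
\end{equation}
natural in~$A$ and~$B$.
\end{theorem}

\begin{proof}
Take the triangle of Proposition~\ref{pro:resolution}, and let
\[
d^*\colon\KK_*(X;P^F,B)\to\KK_*(X;P^G,B)
\]
be composition with~$d$. The long exact sequence of the triangle yields
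\[
(\coker d^*)[1]\into\KK_*(X;A,B)\overset{p^*}{\onto}\ker d^*.
\]
By~\eqref{eq:free-KK}, $d^*$~is the map obtained by applying $\Hom_\Ab(-,\XK(B))$ to the projective resolution $\XK(P^G)\into\XK(P^F)$ of $\XK(A)$. Thus
\[
\ker d^*=\Hom_\Ab\bigl(\XK(A),\XK(B)\bigr),\qquad
\coker d^*=\Ext^1_\Ab\bigl(\XK(A),\XK(B)\bigr).
\]
Under the first identification $p^*(f)=fp$ corresponds to $\XK(f)$. This gives~\eqref{eq:uct}.

Naturality in~$B$ is clear, because the triangle does not involve~$B$. Let $g\colon A\to A'$ be a morphism to another object satisfying the hypotheses, and mark the data chosen for~$A'$ with primes. Since $\XK(p')$ is surjective and $\XK(P^F)$ is projective, \eqref{eq:free-KK}~gives $g_0\colon P^F\to P^{F'}$ with $p'g_0=gp$. Complete this square to a morphism of triangles $(g_1,g_0,g)$. It induces a morphism between the two short exact sequences. On the outer terms this is the map induced by $\XK(g)$, because $(\XK(g_1),\XK(g_0))$ is a chain map of projective resolutions lifting $\XK(g)$. The case $g=\mathrm{id}_A$ shows that~\eqref{eq:uct} does not depend on the choices.
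\end{proof}

\begin{corollary}
\label{cor:lifting}
If $A,B\in\Boot(X)$ and~$A$ has vanishing boundary maps, then each isomorphism $\XK(A)\to\XK(B)$ is induced by a $\KK(X)$-equivalence.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:uct} gives a lift, and Lemma~\ref{lem:invertible} shows that it is invertible.
\end{proof}

\begin{proposition}
The sequence~\eqref{eq:uct} splits if~$B$ has vanishing boundary maps as well.
\end{proposition}

\begin{proof}
We use the familiar parity argument, as in \cite[\S5]{Bentmann}. Carry out the construction of Proposition~\ref{pro:resolution} for~$B$. The map~$q$ need not be invertible, but all~$q_U$ are bijective, by Lemma~\ref{lem:injective} applied to the map from the cone of~$q$ to~$0$. By the Five Lemma, the cone $B'\in\Boot(X)$ of~$jq$ admits a morphism $B'\to B$ that is bijective on the $\K$-theory of every open set. By naturality of~\eqref{eq:uct}, we may replace~$B$ by~$B'$.

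Now both~$A$ and~$B$ have triangles as in Proposition~\ref{pro:resolution}. Split the free families into their even and odd parts. By~\eqref{eq:free-KK}, the morphisms~$d$ are diagonal for this splitting. Hence $A\cong A^0\oplus A^1$ and $B\cong B^0\oplus B^1$, with $\XK(A^i)$ and $\XK(B^i)$ concentrated in degree~$i$. The sequence~\eqref{eq:uct} is the direct sum of the four sequences for the pairs $(A^i,B^k)$. Each of these splits, as its outer terms lie in opposite degrees.
\end{proof}

\section{Classification of Kirchberg $X$-algebras}

It remains to translate the results above into statements about $^*$-isomorphisms. Nothing in this section is used in the proof of Theorem~\ref{thm:uct}.

\begin{definition}
A \emph{Kirchberg $X$-algebra} is a separable nuclear purely infinite $C^*$-algebra~$A$ over~$X$ for which $\Prim(A)\to X$ is a homeomorphism. We say that~$A$ has \emph{intermediate cancellation} if projections in~$A$ with the same class in $\K_0(A)$ are Murray--von Neumann equivalent whenever they generate the same ideal.
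\end{definition}

The following lemma and its proof are essentially from \cite[\S3]{Bentmann}, where the cancellation property is attributed to Brown and R{\o}rdam.

\begin{lemma}
\label{lem:translate}
A Kirchberg $X$-algebra~$A$ has vanishing boundary maps if and only if it has real rank zero and intermediate cancellation.
\end{lemma}

\begin{proof}
By \cite[Theorem~4.2]{PR}, a separable purely infinite $C^*$-algebra has real rank zero if and only if its primitive ideal space has a basis of compact open sets and $\K_0(J)\to\K_0(J/I)$ is surjective for all ideals $I\subseteq J$. Since~$X$ is finite, real rank zero thus amounts to the injectivity of $\K_1(I)\to\K_1(A)$ for all ideals~$I$.

Assume this holds, and let~$I\neq0$ be an ideal. It has an approximate unit of projections and only finitely many ideals, so it contains a full projection. Non-zero projections in~$A$ are properly infinite \cite[Theorem~4.16]{KR1}. Hence $e\mapsto[e]$ is a bijection from the equivalence classes of full projections in~$I$ onto $\K_0(I)$ \cite[Proposition~4.1.4]{Rordam}. Projections in~$I$ that are equivalent in~$A$ are equivalent in~$I$. So intermediate cancellation says precisely that $\K_0(I)\to\K_0(A)$ is injective for all~$I$.
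\end{proof}

A \emph{precosheaf} on~$X$ is a covariant functor from the open subsets of~$X$ to countable graded Abelian groups. Let $\OK(A)$ be the precosheaf $U\mapsto\K_*(A(U))$, and let~$\Boot$ be the bootstrap class of Rosenberg and Schochet.

\begin{theorem}[{Bentmann \cite[\S6]{Bentmann}}]
\label{thm:classification}
Let~$A$ and~$B$ be Kirchberg $X$-algebras with real rank zero, intermediate cancellation and fibres in~$\Boot$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If both are stable, each isomorphism $\XK(A)\to\XK(B)$ or $\OK(A)\to\OK(B)$ is induced by a $^*$-isomorphism over~$X$.
\item If both are unital, each isomorphism $\OK(A)\to\OK(B)$ taking $[1_A]$ to $[1_B]$ is induced by a $^*$-isomorphism over~$X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both algebras have vanishing boundary maps by Lemma~\ref{lem:translate}. They lie in $\Boot(X)$ because they are nuclear with fibres in~$\Boot$ \cite[Corollary~4.13]{MN:Bootstrap}. So Corollary~\ref{cor:lifting} lifts the given isomorphism, or its restriction to the sets~$U_x$, to a $\KK(X)$-equivalence~$f$. The surjectivity of~$p_U$ in Proposition~\ref{pro:resolution} shows that $\K_*(A(U))$ is generated by the images of $\K_*(A(U_x))$ for $x\in U$. Hence a morphism out of $\OK(A)$ is determined by its restriction, and~$f$ induces the given isomorphism in every case.

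Separable nuclear purely infinite $C^*$-algebras of real rank zero absorb~$\mathcal O_\infty$ \cite[\S9]{KR2}. We may therefore apply Kirchberg's theorem in the form of \cite[Theorem~G]{Gabe}. It says that a $\KK(X)$-equivalence between $\mathcal O_\infty$-absorbing Kirchberg $X$-algebras is the class of a $^*$-isomorphism over~$X$ if both algebras are stable, or if both are unital and the class of the unit is preserved.
\end{proof}

Finally, the two-step construction of Proposition~\ref{pro:resolution} also determines the range of the invariant. In Bredon's terminology~\cite{Bredon}, a precosheaf~$M$ is a \emph{cosheaf} if $\bigoplus_{k,l}M(V_k\cap V_l)\to\bigoplus_kM(V_k)\to M(U)\to0$ is exact for every open covering $(V_k)$ of an open set~$U$. It is \emph{flabby} if its structure maps are injective.

\begin{theorem}
For every finite $T_0$-space~$X$, the precosheaves $\OK(A)$ of the algebras in Theorem~\textup{\ref{thm:classification}(a)} are, up to isomorphism, exactly the flabby cosheaves on~$X$.
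\end{theorem}

\begin{proof}
For such an algebra, $\OK(A)$ is flabby. It is the cokernel of a morphism of cosheaves $\OK(P^G)\to\OK(P^F)$ by Proposition~\ref{pro:resolution}, hence a cosheaf.

For the converse, call a precosheaf~$N$ \emph{admissible} if $N(\emptyset)=0$, its structure maps are injective, and the map
\[
N_x:=N(U_x)/N(U_x\setminus\{x\})\longrightarrow N(U)/N(U\setminus\{x\})
\]
is bijective whenever $x\in U$ and both~$U$ and $U\setminus\{x\}$ are open. For a free family~$F$, morphisms $\OK(P^F)\to N$ correspond to families of homomorphisms $F_x\to N(U_x)$. So any homomorphisms $F_x\to N_x$ lift to such a morphism. If~$N$ is admissible and they are all surjective, or all bijective, then so is the lift, by the Five Lemma and induction on~$U$.

A flabby cosheaf~$M$ is admissible, as the covering of~$U$ by~$U_x$ and $U\setminus\{x\}$ shows. Choose free presentations $G_x\into F_x\onto M_x$ and lift them to a surjection $\OK(P^F)\to M$. By the Snake Lemma, its kernel~$N$ is admissible with $N_x=G_x$. Hence $N\cong\OK(P^G)$. By~\eqref{eq:free-KK}, the resulting injection $\OK(P^G)\to\OK(P^F)$ is induced by a morphism $P^G\to P^F$. Its cone $A\in\Boot(X)$ satisfies $\OK(A)\cong M$. Every object of $\Boot(X)$ is $\KK(X)$-equivalent to a stable Kirchberg $X$-algebra with fibres in~$\Boot$ \cite[Corollary~5.5]{MN:Bootstrap}, so we may take~$A$ of this form. As~$M$ is flabby, Lemma~\ref{lem:translate} shows that~$A$ has real rank zero and intermediate cancellation.
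\end{proof}

\end{document}
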